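\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}
\title[Equilibrium in combinatorial auctions]{Equilibrium in combinatorial auctions with multivariate private values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resolve the question of equilibrium existence in the first-price package auction with continuous bids and independent private values that have densities. If bidders may rank their own bids for the sole purpose of breaking ties, there is a Bayes--Nash equilibrium in pure strategies, for any number of objects, any complementarities and any smooth concave utility of money. With risk neutral bidders, the same holds for a class of payment rules that includes the quadratic core-selecting rule. The rankings are needed: an auction with two bidders and two objects can fail to have an equilibrium, even in mixed strategies, under every tie-breaking rule that uses bids alone. Pure $\varepsilon$-equilibria exist under all tie-breaking rules.
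\end{abstract}

\maketitle

{\footnotesize \textbf{JEL subject classification}: C72, D44, D82}

\section*{Introduction}

Bernheim and Whinston \cite{BW} analyzed the first-price menu auction, in which each bidder names a price for every outcome, the seller selects the outcome with the largest total, and the bidders pay what they named. When outcomes are allocations of objects, this is the first-price package auction. It lets bidders express complementarities, and it has been used, for instance, to procure bus routes in London \cite{CP}. Auctions with the same allocation rule and core-selecting payments are used to sell radio spectrum \cite{DC}. The equilibria of these auctions are well understood when values are commonly known \cite{BW,BO}. When values are private, the analysis has been largely confined to small examples, such as a market with two local bidders and one global bidder \cite{Baranov,GL,AB}. Bosshard, B\"unz, Lubin and Seuken \cite{BBLS}, who compute approximate pure equilibria in larger markets, point out that equilibria are not known to exist in general.

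There are two obstacles. The first is that payoffs jump at ties. With identical units and decreasing marginal values, Jackson and Swinkels \cite{JS} show that ties do not matter in equilibrium. With distinct objects they do matter, because a bidder can be tied with herself. The second obstacle is randomization. The theorems of Athey \cite{Athey}, McAdams \cite{McAdams} and Reny \cite{Reny11} produce pure equilibria from an order in which best replies increase with types, and no such order is known for general package auctions. Purification in the manner of Radner and Rosenthal \cite{RR} and Milgrom and Weber \cite{MW} requires finitely many actions. With a continuum of actions, a game with continuous payoffs and independent atomless types need not have a pure equilibrium \cite{KRS}.

We remove both obstacles. For the first, we let each bidder attach to her bid a ranking of her own packages, which is consulted only at a tie. We require that the seller follow the rankings when they agree. Every tie-breaking rule with this property admits an equilibrium, whatever the distributions of values. For the second, we replace monotonicity by the fact that a risk neutral bidder's expected allocation is the gradient of a convex function of her values. This gradient determines her bid unless it lies in one of countably many hyperplanes. In the exceptional case, there is a direction in which her values can move without changing her best replies, and her position along that direction can replace any random device. As a result, every equilibrium can be purified without changing the distribution of bids. A variant of the argument covers risk averse bidders in pay-as-bid auctions.

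We then ask what survives when ties are broken on the basis of bids alone. Exact existence fails, already with two bidders and two objects. Approximate existence does not: for each $\varepsilon>0$, a single profile of pure strategies is an $\varepsilon$-equilibrium at every type and under every tie-breaking rule.

Section~\ref{s:model} describes the auctions, and Section~\ref{s:ties} deals with ties. The main theorem is in Section~\ref{s:pure}, and its counterpart for risk averse bidders is in Section~\ref{s:risk}. Section~\ref{s:without} treats rules that ignore rankings. Section~\ref{s:relation} compares the results with earlier existence theorems. Proofs are collected in the appendix.

\subsection*{Notation and conventions}

We write $x\cdot y$ for the scalar product on $\R^d$, $x\wedge y$ for the coordinatewise minimum, and $e_1,\dots,e_d$ for the unit vectors. For real $t$, $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. The subdifferential of a convex function $G$ at $y$ is $\partial G(y)$. Densities are relative to Lebesgue measure, all maps are Borel, and sets of probability measures carry the weak topology. A \emph{distributional strategy} is a joint law of a player's type and action with the prescribed law of types. It is \emph{pure} if the action is a function of the type.

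We use two results of \cite{MW}, for compact metric type and action spaces. If types are independent and payoffs are continuous, there is an equilibrium in distributional strategies (Theorem~1 there). If a player's type is atomless, her pure strategies are dense among her distributional strategies (Theorem~3 there).

\section{Combinatorial auctions}\label{s:model}

\subsection{Bids, allocations and payments}

There are $n$ bidders and a finite set $A$ of allocations. What bidder $i$ receives in allocation $a$ is described by a vector $\phi_i(a)\in\R^{d_i}$. Her bid $b_i$ and her value $v_i$ both belong to a compact convex set $B_i\subset\R^{d_i}$. She offers $b_i\cdot\phi_i(a)$ for allocation $a$, and it is worth $v_i\cdot\phi_i(a)$ to her. Thus a bidder could express her true values as a bid. We call $(v_i-b_i)\cdot\phi_i(a)$ her \emph{margin} at $a$.

The seller has a cost $c_a$ for allocation $a$, which may represent reserve prices. Given the bids $b=(b_1,\dots,b_n)$, the \emph{score} of $a$ is
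\[
s(a;b,c)=\sum_{i=1}^n b_i\cdot\phi_i(a)-c_a .
\]
We denote the highest score by $W(b,c)$ and the set of allocations that attain it by $M(b,c)$. The seller selects some $a\in M(b,c)$. Bidder $i$ pays her offer less a rebate $r_i(b,c)$, where $r_i$ is continuous. Her utility is
\begin{equation}\label{e:utility}
u_i\big((v_i-b_i)\cdot\phi_i(a)+r_i(b,c)\big),
\end{equation}
where $u_i:\R\to\R$ is continuous and strictly increasing. She is \emph{risk neutral} if $u_i(t)=t$.

The values $V_1,\dots,V_n$ and the cost vector $C$ are independent random vectors. Bidder $i$ observes only $V_i$, whose law on $B_i$ is $\mu_i$. The vector $C$ takes values in a compact set $K\subset\R^A$, and it may well be constant.

\subsubsection*{Examples}
In a \emph{package auction}, bidder $i$ has a list of $d_i$ packages, possibly all the nonempty ones, and she receives at most one of them. We set $\phi_i(a)=e_k$ if she receives the $k$-th package, and $\phi_i(a)=0$ if she receives nothing. The set $B_i$ is a box. No restriction is placed on complementarities, and a bid below the reserve price serves as an abstention. The menu auction is the case in which $\phi_i(a)$ is the unit vector indexed by $a$. In a multi-unit auction, the packages are quantities and $B_i$ may be a set of concave schedules. Other choices of $\phi_i$ give more compact languages, such as additive bids with bonuses for pairs.

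The auction is \emph{pay-as-bid} if $r_i=0$ for all $i$. To describe other rules in a package auction, let $w(S)$ be the highest score among the allocations that give nothing to bidders outside $S$. The Vickrey rebate of bidder $i$ is $W-w(\{1,\dots,n\}\setminus\{i\})$. The core consists of the vectors $r\geq0$ such that $\sum_{i\notin S}r_i\leq W-w(S)$ for all $S$. The quadratic, or Vickrey-nearest, rule of \cite{DC} selects, among the core vectors with the largest sum, the one closest to the Vickrey rebates. These rebates are continuous in $(b,c)$, because a nonempty polyhedron $\{r:Dr\leq h\}$ with $D$ fixed is a Lipschitz function of $h$ in the Hausdorff metric \cite{WW}.

\subsection{Messages and equilibrium}

A \emph{ranking} of bidder $i$ is a weak order $\rho_i$ on the finite set $\phi_i(A)$, and a \emph{message} is a pair $m_i=(b_i,\rho_i)$. The ranking is \emph{sincere} if it orders the elements of $\phi_i(A)$ by her margin. A \emph{tie-breaking rule} assigns to the messages and the costs a lottery on $M(b,c)$. It is \emph{bid-based} if it ignores the rankings. With a bid-based rule we have the auction as it is usually defined.

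A strategy is a joint law of $(V_i,m_i)$ with first marginal $\mu_i$. Given the rule and the strategies of the others, let $\Pi_i(v,m)$ be the expected utility of bidder $i$ when her value is $v$ and her message is $m$.

\begin{definition}[Equilibrium]
A profile of strategies is an equilibrium if, for each $i$, $\Pi_i(V_i,m_i)=\sup_m\Pi_i(V_i,m)$ almost surely. A profile of pure strategies $v\mapsto m_i(v)$ is an $\varepsilon$-equilibrium if $\Pi_i(v,m_i(v))\geq\sup_m\Pi_i(v,m)-\varepsilon$ for every $i$ and every $v\in B_i$.
\end{definition}

\section{Ties and unanimity}\label{s:ties}

\subsection{The value of a best reply}

Bidder $i$ faces $z=(b_{-i},c)$, which ranges over a compact set. We denote its law by $\lambda_i$. Let $\overline p_i(v,b_i,z)$ and $\underline p_i(v,b_i,z)$ be the largest and the smallest values of \eqref{e:utility} over $a\in M(b,c)$, when $v_i=v$. Since $M$ is upper hemicontinuous, $\overline p_i$ is upper semicontinuous and $\underline p_i$ is lower semicontinuous. Set
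\[
U_i(v,\lambda)=\sup_{b_i\in B_i}\int\overline p_i(v,b_i,z)\,\lambda(dz).
\]
This is what the bidder could obtain if all ties were resolved in her favor. She can in fact approach it however ties are resolved, by moving her whole bid slightly toward her value.

\begin{proposition}\label{p:value}
For $v\in B_i$, $U_i(v,\lambda)=\sup_{b_i\in B_i}\int\underline p_i(v,b_i,z)\,\lambda(dz)$. The function $U_i$ is jointly continuous in $(v,\lambda)$.
\end{proposition}

In particular, $\sup_m\Pi_i(v,m)=U_i(v,\lambda_i)$ under every tie-breaking rule. The value of a best reply depends only on the distribution of rival bids and costs.

\subsection{Unanimous rules}

It follows that in equilibrium no bidder can lose a tie that she would like to win. Ties may occur with positive probability, but the bidders must agree on how to resolve them. This suggests two definitions.

\begin{definition}[Consensual bidding]
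A profile of joint laws of the pairs $(V_i,b_i)$ is consensual if the following hold almost surely, with the pairs and $C$ drawn independently.
\begin{itemize}
\item[(C1)] For each $i$, $\int\overline p_i(V_i,b_i,z)\,\lambda_i(dz)=U_i(V_i,\lambda_i)$.
\item[(C2)] Some allocation in $M(b,C)$ maximizes every bidder's margin over $M(b,C)$.
\end{itemize}
\end{definition}

\begin{definition}[Unanimous rule]
A tie-breaking rule is unanimous if, whenever some allocation in $M(b,c)$ is at the top of $M(b,c)$ in every bidder's ranking, the rule selects such an allocation.
\end{definition}

For example, the seller may let bidder 1 retain the tied allocations that she ranks highest, then let bidder 2 do the same among those that remain, and so on. This rule requires no knowledge of the distributions of values.

\begin{proposition}\label{p:invariance}
\emph{(a)} In every equilibrium, under any rule, bidding is consensual, and the selected allocation almost surely maximizes every bidder's margin over $M(b,C)$.

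\emph{(b)} Consensual bidding with sincere rankings is an equilibrium under every unanimous rule.
\end{proposition}

\begin{theorem}\label{t:mixed}
For any laws $\mu_1,\dots,\mu_n$, there is a profile of strategies that is an equilibrium under every unanimous rule.
\end{theorem}

Under the Vickrey and core-selecting rules there can be degenerate equilibria, in which one bidder bids very high and the others abstain. The proof of Theorem~\ref{t:mixed} does not rely on them. Given any sequence of densities on $K$ that converges to the law of $C$, it produces a limit of equilibria of the auctions with these perturbed costs.

\subsubsection*{Relation with other treatments of ties}
Simon and Zame \cite{SZ} made the tie-breaking rule part of the solution. Jackson, Simon, Swinkels and Zame \cite{JSSZ} extended this idea to private information. Their theorem gives a mixed equilibrium in which players announce their types, for some rule that is determined along with the equilibrium. Jackson and Swinkels \cite{JS} showed, for identical units, that the choice of rule is then immaterial. Propositions~\ref{p:value} and~\ref{p:invariance} adapt their argument, which rests on moving bids toward values, to arbitrary allocations. Theorem~\ref{t:mixed} could also be deduced from \cite{JSSZ} and these propositions. What it adds to \cite{JSSZ} is that the rule is fixed in advance and uses finitely many messages. For a single object, auxiliary messages or bids were used to break ties by Lebrun \cite{Lebrun} and by Maskin and Riley \cite{MR}.

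\section{Existence in pure strategies}\label{s:pure}

Bids cannot be expected to be determined by optimality. A bid on a package that a given type never wins can be changed without affecting her payoff. Yet that bid may be needed to deter a rival, so its joint distribution with her other bids has to be preserved. The following proposition does this by using a coordinate of the type that is irrelevant to the best reply.

\begin{proposition}[Purification along lines]\label{p:lines}
Let $V\in\R^d$ have a density, and let $m$ be a random element of a compact metric space. Let $\Gamma$ be a correspondence with a Borel graph such that $m\in\Gamma(V)$ almost surely. Suppose that the law of $V$ is carried by disjoint Borel sets $E_0,E_1,E_2,\dots$ with the following properties.
\begin{itemize}
\item[(i)] On the event $\{V\in E_0\}$, $m$ is almost surely a function of $V$.
\item[(ii)] For each $j\geq1$ there is $w_j\neq0$ such that $\Gamma(v)=\Gamma(v')$ whenever $v,v'\in E_j$ and $v'-v\in\R w_j$.
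\end{itemize}
Then there is a map $f$ such that $f(V)$ has the law of $m$ and $f(V)\in\Gamma(V)$ almost surely.
\end{proposition}

Conditioning on lines along which a potential is affine is a familiar device in optimal transportation, where it goes back to Sudakov \cite{Sudakov}. The difficulty there is that the lines vary from point to point. Here countably many directions suffice, for the following reason.

\begin{proposition}[Subgradients shared by two bids]\label{p:planes}
Let $A$ be finite, let $\phi:A\to\R^d$, and let $Y$ be a bounded random vector in $\R^A$. Define
\[
G(y)=\E\max_{a\in A}\{y\cdot\phi(a)+Y_a\},\qquad y\in\R^d .
\]
There is a countable family of affine hyperplanes whose union contains $\partial G(y')\cap\partial G(y'')$ for all $y'\neq y''$.
\end{proposition}

In the auction, $G$ is the expected highest score as a function of one bidder's bid. Her expected allocation $x$ is a subgradient of $G$ at that bid. If she is risk neutral, $x$ is also the gradient of her indirect utility, which is convex in her value, as in Rochet \cite{Rochet}. So either $x$ determines the bid, or it satisfies one of countably many equations $w\cdot x=q$. Between two types on a line parallel to $w$ that satisfy the same equation, indirect utility is affine, and the two types have the same best replies. This leads to our main result.

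\begin{theorem}[Pure equilibrium]\label{t:pure}
Suppose that bidders are risk neutral and that each $\mu_i$ has a density on $\R^{d_i}$. Then there are bid functions $\beta_i:B_i\to B_i$ that, with sincere rankings, form an equilibrium under every unanimous rule. Moreover, given any equilibrium under any rule, the $\beta_i$ can be chosen to reproduce each bidder's distribution of bids and the expected utility of almost every type.
\end{theorem}

The theorem covers the first-price package auction, the menu auction and the quadratic core-selecting auction. The densities need not be continuous, bounded or positive, and bidders may be asymmetric. No relation is assumed between the values of a package and of its parts.

If the differences $C_a-C_{a'}$, $a\neq a'$, have no atoms, then every profile of bids leads to a tie with probability zero. In that case Theorem~\ref{t:pure} gives an exact pure equilibrium under bid-based rules as well.

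\section{Risk aversion}\label{s:risk}

When a bidder is risk averse, her indirect utility need not be convex. In a pay-as-bid package auction, its derivative in the value of package $k$ is the probability of winning $k$ times her marginal utility of money when she wins it. We show that these products still determine the bid when they are all positive. When one of them vanishes, the value of that package is the irrelevant coordinate required by Proposition~\ref{p:lines}.

\begin{theorem}\label{t:risk}
Suppose that the auction is pay-as-bid and that, for each $i$,
\begin{itemize}
\item[(a)] $\phi_i(A)\subset\{0,e_1,\dots,e_{d_i}\}$, and $B_i$ is closed under $\wedge$;
\item[(b)] $u_i$ is concave and continuously differentiable;
\item[(c)] $\mu_i$ has a density on $\R^{d_i}$.
\end{itemize}
Then the conclusions of Theorem~\ref{t:pure} hold.
\end{theorem}

Condition (a) holds in package and menu auctions. It also holds in multi-unit auctions with decreasing marginal bids, since the minimum of two concave schedules is concave.

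When $B_i$ is a box, the upper bound on bids plays no role in these auctions. Indeed, let bidder $i$ replace an arbitrary bid $b_i$ by $b_i\wedge v$. All her margins become nonnegative. An allocation in $M(b,c)$ at which her margin was already nonnegative keeps its margin and its score, while no score increases. Hence
\begin{equation}\label{e:truncate}
\overline p_i(v,b_i\wedge v,z)\geq\max\{\overline p_i(v,b_i,z),\,u_i(0)\}.
\end{equation}
The equilibria of Theorem~\ref{t:risk} therefore remain equilibria when the bound is lifted.

\section{Tie-breaking without rankings}\label{s:without}

\subsection{Failure of exact existence}

Consider a pay-as-bid auction of two objects, $L$ and $R$, to two risk neutral bidders. We measure values and bids net of public reserve prices, so that $C=0$ and values may be negative. Each bid lies in $[-11,11]$.

With probability $1/2$, bidder 1 is \emph{active}, and her values $(v_L,v_R)$ are uniform on $[1,2]^2$. Otherwise she is \emph{idle}, and they are uniform on $[-2,-1]^2$. Bidder 2 is a \emph{left}, a \emph{right} or an \emph{idle} type, each with probability $1/3$. Her values are then uniform on
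\[
[10,11]\times[-2,-1],\qquad[-2,-1]\times[10,11],\qquad[-2,-1]^2,
\]
respectively. Each bidder's value $v_{LR}$ for the pair is independent of the rest and uniform on $[-2,-1]$. With a reserve price of $20$ per object, gross values are positive and increase with the package.

A \emph{priority rule} draws a linear order of $A$ independently of the messages and selects the first allocation in $M(b,c)$. Uniform tie-breaking is the case of a uniformly drawn order.

\begin{theorem}\label{t:none}
If only bids on single objects are accepted, this auction has no equilibrium under any bid-based rule. If bids on the pair are also accepted, it has no equilibrium under any priority rule.
\end{theorem}

The statement includes mixed equilibria and equilibria in weakly dominated strategies. The reason is that many active types of bidder 1 do not find it worthwhile to compete with bidder 2. They bid the reserve price on both objects and take what is left. When both objects are left, such a type wants the one she values more. A small premium on that object secures it, but there is no smallest premium. A ranking conveys the same preference at no cost, and with rankings Theorem~\ref{t:pure} applies.

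\subsection{Approximate equilibrium}

Replacing the rankings by small premia gives approximate equilibria. This requires neither densities nor risk neutrality.

\begin{theorem}\label{t:eps}
Suppose that each $\mu_i$ is atomless. For every $\varepsilon>0$, there are bid functions $\beta_i:B_i\to B_i$ that form an $\varepsilon$-equilibrium under every tie-breaking rule and with any rankings.
\end{theorem}

This is the solution concept computed in \cite{BBLS}, where the loss is bounded at every type. For the first-price and quadratic rules with independent atomless values, Theorem~\ref{t:eps} shows that there is no positive lower bound on the attainable $\varepsilon$. It also covers values that are concentrated on a set of lower dimension, such as those of a single-minded bidder who may bid on all packages.

\section{Relation with other existence theorems}\label{s:relation}

For identical units with decreasing marginal values, Reny \cite{Reny99} obtained pure equilibria of the pay-as-bid auction, and Jackson and Swinkels \cite{JS} treated a large class of formats. These results need no rankings. Theorem~\ref{t:none} shows that this feature is lost with two distinct objects. Reny \cite{Reny11} obtained monotone equilibria of the multi-unit pay-as-bid auction under constant absolute risk aversion. Theorem~\ref{t:risk} allows any smooth concave utility, but it uses rankings and does not assert that bids are monotone.

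Meneghel and Tourky \cite{MT} extend the methods of \cite{Reny11} beyond monotone strategies, with an application to a first-price auction of imperfect substitutes. Gentry, Komarova, Schiraldi and Shin \cite{GKSS} study complements sold in simultaneous auctions, and obtain monotone equilibria with endogenous tie-breaking. In their setting a bidder cannot express her values as a bid, so it lies outside ours. Olszewski and Siegel \cite{OS} give conditions for existence in games with ties, and apply them to contests and to common value auctions. Bich and Laraki \cite{BL} derive approximate equilibria of auction games from solutions with endogenous tie-breaking, a strategy that the proof of Theorem~\ref{t:eps} also follows. To our knowledge, no earlier result gives exact pure equilibria in package auctions with continuous bids and unrestricted complementarities.

\section{Conclusion}

With independent private values that have densities, the first-price package auction has a pure equilibrium as soon as bidders can say how their own ties should be resolved. Without that option it may have no equilibrium at all, although it has pure approximate equilibria of any precision. Our results do not cover correlated values, a continuum of allocations, or payment rules whose rebates depend on which tied allocation is chosen. We also leave open the existence of exact pure equilibria when values are atomless but have lower dimension than bids.

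\appendix

\section{Proofs of the results in the main text}

In arguments about a single bidder we drop her index. Then $b$ denotes her own bid, and we write $s(a;b,z)$, $W(b,z)$, $M(b,z)$ and $r(b,z)$.

\subsection{Proof of Proposition~\ref{p:value}}

For $v,b\in B$ and $\delta\in(0,1)$, let $b^\delta=b+\delta(v-b)\in B$ and
\[
\Delta_\delta=\frac{W(b^\delta,z)-W(b,z)}{\delta}.
\]
We have $s(a;b^\delta,z)=s(a;b,z)+\delta(v-b)\cdot\phi(a)$. Applying this to $a\in M(b,z)$ and to $a'\in M(b^\delta,z)$ gives
\[
(v-b)\cdot\phi(a)\leq\Delta_\delta\leq(v-b)\cdot\phi(a').
\]
The function $g_\delta(v,b,z)=u\big((1-\delta)\Delta_\delta+r(b^\delta,z)\big)$ is continuous. Since $v-b^\delta=(1-\delta)(v-b)$, the second inequality gives $g_\delta(v,b,z)\leq\underline p(v,b^\delta,z)$. The first inequality, with the uniform continuity of $u$ and $r$ on compact sets, gives $g_\delta(v,b,z)\geq\overline p(v,b,z)-\omega(\delta)$. Here $\omega(\delta)$ does not depend on $(v,b,z)$ and tends to $0$ with $\delta$. Integrating and taking suprema,
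\[
U(v,\lambda)-\omega(\delta)\leq\max_{b\in B}\int g_\delta\,d\lambda\leq\sup_{b\in B}\int\underline p\,d\lambda\leq U(v,\lambda).
\]
Letting $\delta\to0$ proves the first claim. The second term is jointly continuous in $(v,\lambda)$, and it converges uniformly to $U$. This proves the second claim. \hfill$\square$

\subsection{Proof of Proposition~\ref{p:invariance}}

Consider any joint law of $(V,b,C,a)$ under which the pairs $(V_i,b_i)$ and $C$ are independent and $a\in M(b,C)$ almost surely. Let $Z_i=(b_{-i},C)$, and let $P_i$ be the realized utility \eqref{e:utility}. Then
\begin{equation}\label{e:chain}
\E P_i\leq\E\,\overline p_i(V_i,b_i,Z_i)\leq\E\,U_i(V_i,\lambda_i).
\end{equation}
As $u_i$ is strictly increasing, the first inequality is an equality if and only if $a$ almost surely maximizes the margin of $i$ over $M(b,C)$. By independence, the second is an equality if and only if (C1) holds for $i$.

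By Proposition~\ref{p:value}, a profile is an equilibrium if and only if $\E P_i=\E U_i(V_i,\lambda_i)$ for all $i$. This proves (a). If bidding is consensual and rankings are sincere, a unanimous rule almost surely selects an allocation as in (C2). Both inequalities are then equalities, which proves (b). \hfill$\square$

\subsection{Proof of Theorem~\ref{t:mixed}}

Enlarging $K$ if necessary, choose cost vectors $C^k\in K$ that have densities and converge in law to $C$. One may take $C^k=C+\zeta/k$, with $\zeta$ independent and uniform on $[0,1]^A$.

For each fixed profile $b$, the set $M(b,C^k)$ is almost surely a singleton, and it is then unchanged by small changes of $b$. By dominated convergence, utility averaged over $C^k$ is continuous in values and bids. By \cite[Theorem~1]{MW}, the auction with costs $C^k$ has an equilibrium in distributional strategies over bids. Let $(V^k,b^k,C^k,a^k)$ be its outcome. With the obvious notation,
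\[
\E P_i^k=\E\,U_i(V_i^k,\lambda_i^k)\qquad\text{for all }i .
\]

The outcomes take values in a compact space, so a subsequence converges in law to some $(V,b,C,a)$. The laws of values and the independence of the pairs $(V_i,b_i)$ and $C$ are preserved. The condition $a\in M(b,c)$ defines a closed set, so it is preserved too. Since \eqref{e:utility} is continuous in $(v_i,b,c,a)$, we have $\E P_i^k\to\E P_i$. By Proposition~\ref{p:value}, the right-hand side tends to $\E U_i(V_i,\lambda_i)$.

Thus \eqref{e:chain} holds with equalities for every $i$, and the limiting profile is consensual. Proposition~\ref{p:invariance}(b) completes the proof. \hfill$\square$

\subsection{Proof of Proposition~\ref{p:lines}}

On $E_0$, let $f$ be the function given by (i). Fix $j\geq1$ with $\Pb(V\in E_j)>0$, and work conditionally on $V\in E_j$. The vector $V$ still has a density. Let $T$ be the orthogonal projection on $w_j^\perp$. By Fubini's theorem, the conditional law of $w_j\cdot V$ given $TV$ has a density. Let $\xi(V)$ be its distribution function evaluated at $w_j\cdot V$. Then $\xi(V)$ is uniform on $[0,1]$ and independent of $TV$.

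Every probability kernel into a Borel space is the image of the uniform law by a jointly measurable map \cite[Lemma~3.22]{Kallenberg}. Hence there is a map $\psi$ such that $\psi(y,\cdot)$ carries the uniform law to the conditional law of $(V,m)$ given $TV=y$. Put $(V',m')=\psi(TV,\xi(V))$. The triple $(TV,V',m')$ has the same law as $(TV,V,m)$. Therefore, almost surely,
\[
V'\in E_j,\qquad TV'=TV,\qquad m'\in\Gamma(V').
\]
By (ii), $m'\in\Gamma(V)$ almost surely. Also, $m'$ is a function of $V$ and has the same law as $m$. We take this function as $f$ on $E_j$. Summing over $j$ gives the result. \hfill$\square$

\subsection{Proof of Proposition~\ref{p:planes}}

Let $\mathcal D=\{\phi(a)-\phi(a'):a,a'\in A\}$. Finitely many proper subspaces $\mathcal L$ of $\R^d$ are spanned by subsets of $\mathcal D$. For each of them, fix $w_{\mathcal L}\neq0$ orthogonal to $\mathcal L$. Our family consists of the hyperplanes $\{x:w_{\mathcal L}\cdot x=q\}$, where $q$ is the derivative of $G$ in the direction $w_{\mathcal L}$ at some point of $\mathbb Q^d$ at which this two-sided derivative exists. The family is countable.

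Let $x\in\partial G(y-h)\cap\partial G(y+h)$ with $h\neq0$. Then
\[
G(y)\geq G(y-h)+x\cdot h,\qquad G(y)\geq G(y+h)-x\cdot h .
\]
By convexity both are equalities. It follows that $x\in\partial G(y)$ and that $2G(y)=G(y-h)+G(y+h)$. Write $s_a(y)=y\cdot\phi(a)+Y_a$ and $S(y)=\max_a s_a(y)$. Since $S$ is convex, $2S(y)=S(y-h)+S(y+h)$ almost surely.

Fix a realization with this property, and let $a^*$ attain $S(y)$. The inequalities $S(y\pm h)\geq S(y)\pm h\cdot\phi(a^*)$ must both be equalities. Hence, for every $a$,
\begin{equation}\label{e:gap}
s_{a^*}(y)-s_a(y)\geq\big|h\cdot(\phi(a)-\phi(a^*))\big| .
\end{equation}
Let $\mathcal L$ be the span of the vectors in $\mathcal D$ that are orthogonal to $h$, and let $w=w_{\mathcal L}$. Choose $\gamma>0$ such that $|h\cdot e|\geq\gamma$ for all $e\in\mathcal D\setminus\mathcal L$. The set
\[
O=\{y':|(y'-y)\cdot e|<\gamma\text{ for all }e\in\mathcal D\}
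\]
is an open neighborhood of $y$. Neither $O$ nor $w$ depends on the realization.

By \eqref{e:gap}, if $y'\in O$ and $a$ attains $S(y')$, then $\phi(a)-\phi(a^*)\in\mathcal L$, so that $w\cdot\phi(a)=w\cdot\phi(a^*)$. Consequently,
\[
S(y'+tw)-S(y')=t\,w\cdot\phi(a^*)\qquad\text{whenever }y',\,y'+tw\in O .
\]
Taking expectations, the derivative of $G$ in the direction $w$ exists and equals a constant $q$ on $O$. Since $x\in\partial G(y)$, we have $w\cdot x=q$. Since $O$ contains a rational point, this hyperplane belongs to the family. \hfill$\square$

\subsection{Proof of Theorem~\ref{t:pure}}\label{a:pure}

An equilibrium exists by Theorem~\ref{t:mixed}. Start from any equilibrium under any rule. By Proposition~\ref{p:invariance}, we may replace the rankings by sincere ones and the rule by a fixed unanimous rule, without changing the bids.

Fix a bidder. Let $x(m)$ be the expectation of $\phi(a)$ when she sends $m$, and let $t(m)$ be her expected payment. By independence,
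\[
\Pi(v,m)=v\cdot x(m)-t(m),
\]
and we use this formula for all $v\in\R^d$. Let $F(v)=\sup_m\Pi(v,m)$, and let $\Gamma(v)$ be the set of maximizers. The function $F$ is finite and convex, hence differentiable almost everywhere. Let $D$ be the set of $v\in B$ at which $F$ is differentiable and the conditional law of her message is carried by $\Gamma(v)$. This Borel set has probability one. For $v\in D$ and $m\in\Gamma(v)$, the function $F-\Pi(\cdot,m)$ is nonnegative and vanishes at $v$, so
\begin{equation}\label{e:envelope}
x(m)=\nabla F(v).
\end{equation}

Let $G(y)=\int W(y,z)\,\lambda(dz)$ for $y\in\R^d$. This function has the form in Proposition~\ref{p:planes}. If $a\in M(b,z)$, then $W(y,z)\geq W(b,z)+(y-b)\cdot\phi(a)$. Taking expectations,
\begin{equation}\label{e:subgradient}
x(m)\in\partial G(b)\qquad\text{for every message }m=(b,\rho).
\end{equation}
Enumerate the hyperplanes of Proposition~\ref{p:planes} as $H_j=\{x:w_j\cdot x=q_j\}$, $j\geq1$. Let $E_j$ be the set of $v\in D$ such that $j$ is the first index with $\nabla F(v)\in H_j$. Let $E_0$ be the rest of $D$.

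If $v\in E_0$, then by \eqref{e:envelope} and \eqref{e:subgradient} all messages in $\Gamma(v)$ contain the same bid. The sincere ranking is a function of the value and the bid. Hence condition (i) of Proposition~\ref{p:lines} holds.

Now let $v$ and $v'=v+\tau w_j$ belong to $E_j$, and let $m\in\Gamma(v)$. By \eqref{e:envelope}, $\Pi(v',m)=F(v)+\tau q_j$. By convexity,
\[
F(v)\geq F(v')-\tau\,w_j\cdot\nabla F(v')=F(v')-\tau q_j .
\]
Thus $\Pi(v',m)\geq F(v')$, and $m\in\Gamma(v')$. By symmetry $\Gamma(v)=\Gamma(v')$, which is condition (ii).

Proposition~\ref{p:lines} gives a pure strategy that is almost surely a best reply and has the same law of messages. Make this replacement for all bidders. Messages are independent and their laws are unchanged, so each function $\Pi_i$ is unchanged. The new profile is therefore a pure equilibrium. By Proposition~\ref{p:invariance}, its bid functions with sincere rankings form an equilibrium under every unanimous rule. The laws of bids have not changed, and so neither have the expected utilities $U_i(v,\lambda_i)$. \hfill$\square$

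\subsection{Proof of Theorem~\ref{t:risk}}

We begin as in Section~\ref{a:pure}. Now $x_k(m)$ is the probability of receiving package $k$, and for $m=(b,\rho)$,
\[
\Pi(v,m)=u(0)+\sum_{k=1}^d x_k(m)\big(u(v_k-b_k)-u(0)\big).
\]
Define $F$, $\Gamma$, $D$ and $G$ as before. The function $F$ is locally Lipschitz, so $D$ has probability one by Rademacher's theorem. Relation \eqref{e:subgradient} still holds, and \eqref{e:envelope} becomes
\begin{equation}\label{e:envelope2}
\partial_kF(v)=x_k(m)\,u'(v_k-b_k)\qquad\text{for }v\in D,\ m\in\Gamma(v).
\end{equation}
Note that $u'>0$, because $u$ is concave and strictly increasing. Let $E_k$ be the set of $v\in D$ such that $k$ is the first index with $\partial_kF(v)=0$, and let $E_0$ be the rest of $D$. It suffices to verify the conditions of Proposition~\ref{p:lines}, with $w_k=e_k$.

Let $v,v'\in E_k$ differ only in coordinate $k$. Every $m\in\Gamma(v)\cup\Gamma(v')$ has $x_k(m)=0$, and hence $\Pi(v,m)=\Pi(v',m)$. Both sets are nonempty. It follows that $F(v)=F(v')$ and $\Gamma(v)=\Gamma(v')$. This is condition (ii).

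For condition (i), let $v\in E_0$, and let $m=(b,\rho)$ and $m'=(b',\rho')$ belong to $\Gamma(v)$. We show that $b=b'$. Write $x=x(m)$ and $x'=x(m')$. All their coordinates are positive. Let $J=\{k:b_k>b_k'\}$. By \eqref{e:envelope2} and concavity, $x_k\leq x_k'$ for $k\in J$.

Suppose that some $a'\in M(b',z)$ gives the bidder a package in $J$. For every $a$ that does not,
\[
s(a';b,z)>s(a';b',z)\geq s(a;b',z)\geq s(a;b,z).
\]
Then every allocation in $M(b,z)$ gives her a package in $J$. Hence $\sum_{k\in J}x_k\geq\sum_{k\in J}x_k'$, and so $x_k=x_k'$ on $J$. The same argument applies to $\{k:b_k<b_k'\}$. Where $b_k=b_k'$, equality follows directly from \eqref{e:envelope2}. Thus $x=x'$.

By \eqref{e:subgradient} at $b$ and at $b'$, we get $G(b')=G(b)+x\cdot(b'-b)$. The right-hand side is the expected score at $b'$ of the allocation $a$ selected after message $m$. Hence $a$ belongs to $M(b',z)$, as well as to $M(b,z)$, almost surely. By assumption (a), the score of any allocation at $b\wedge b'$ is the smaller of its scores at $b$ and at $b'$. So $a\in M(b\wedge b',z)$ almost surely, and
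\[
U(v,\lambda)\geq u(0)+\sum_k x_k\big(u(v_k-\min(b_k,b_k'))-u(0)\big).
\]
If $J$ were nonempty, the right-hand side would exceed $\Pi(v,m)$, which equals $U(v,\lambda)$. So $J$ is empty, and by symmetry $b=b'$. The proof ends as in Section~\ref{a:pure}. \hfill$\square$

\subsection{Proof of Theorem~\ref{t:none}}

We treat both formats together. In the first, all references to the pair are to be omitted. Suppose that there is an equilibrium. All statements about it hold almost surely. Say that a package is \emph{available} to a bidder if she receives it in some allocation in $M(b,0)$. We use three facts.
\begin{itemize}
\item A bidder obtains her best margin among the available packages, by Proposition~\ref{p:invariance}(a).
\item Her expected utility is at least that of any other bid with ties resolved in her favor, by Proposition~\ref{p:value}.
\item Her realized margin is nonnegative, by the previous fact and \eqref{e:truncate}.
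\end{itemize}
A package with a negative bid is never available. Hence no bidder receives a package of negative value.

\emph{Step 1: which packages are available.} Idle types place no positive bid. Otherwise, with positive probability, two idle types would meet and one of them would receive a package. So a bidder whose highest bid is positive receives, against an idle rival, a package on which she placed that bid. This package cannot be the pair. Therefore
\begin{equation}\label{e:pair}
b_{i,LR}\leq\max\{b_{iL},b_{iR},0\}.
\end{equation}
Let $t_i=b_{iL}^+-b_{iR}^+$, and let $j$ be the rival of $i$. Up to a common constant, the highest scores at which $i$ receives nothing, $L$, $R$ or the pair are
\[
0,\qquad b_{iL}-t_j^+,\qquad b_{iR}-t_j^-,\qquad b_{i,LR}-\max\{b_{jL}^+,b_{jR}^+\}.
\]
For any bid of $i$ that satisfies \eqref{e:pair}, the fourth number does not exceed the largest of the first three. Comparing these three gives
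\begin{equation}\label{e:available}
\begin{aligned}
L\text{ is available to }i&\iff b_{iL}\geq0\text{ and }t_i\geq t_j,\\
R\text{ is available to }i&\iff b_{iR}\geq0\text{ and }t_i\leq t_j.
\end{aligned}
\end{equation}
If $t_i>0$, then $i$ receives $L$ against an idle rival, so $v_{iL}\geq b_{iL}\geq t_i$. The case $t_i<0$ is symmetric. It follows that $|t_1|\leq2$, that $t_i=0$ for idle types, that $t_2\geq0$ for left types, and that $t_2\leq0$ for right types.

\emph{Step 2: bidder 2 usually wins.} If a left type bids $2$ on $L$ and $-1$ on the other packages, $L$ is always available to her. Her expected utility is thus at least $v_{2L}-2$. She gains at most $v_{2L}$ when she receives $L$, and nothing otherwise. So she receives $L$ with probability at least $1-2/v_{2L}\geq4/5$, and $0\leq b_{2L}<v_{2L}$. By \eqref{e:available} and the first fact, she receives $L$ exactly when $t_1\leq t_2$.

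Let $\ell\geq0$ be the essential infimum of $t_2$ among left types. The distribution function of $t_1$ is right continuous, so $\Pb(t_1\leq\ell)\geq4/5$. Symmetric statements hold for right types.

\emph{Step 3: bidder 1 often bids the reserve prices.} Consider an active type with values $(v_L,v_R)$. If she bids $0$ on each object and $-1$ on the pair, and ties are resolved in her favor, she obtains at least
\begin{equation}\label{e:benchmark}
v_R,\qquad v_L,\qquad\max\{v_L,v_R\}
\end{equation}
against left, right and idle types, respectively.

Suppose that her equilibrium bid has $t_1>0$. Against a right type, $R$ is not available, and she obtains at most $v_L$. Against an idle type she obtains at most $v_L-t_1$. To match \eqref{e:benchmark} on average, she must obtain more than $v_R$ with positive probability against a left type. This requires that $v_L>v_R$ and that she sometimes receive $L$ against such a type. By Step~2, the latter implies $t_1>\ell$. Hence $t_1>0$ only if $v_L>v_R$, and $\Pb(t_1>0)\leq1/5$. Symmetrically, $t_1<0$ only if $v_R>v_L$, and $\Pb(t_1<0)\leq1/5$.

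The active types with $v_L>v_R$ have probability $1/4$, and they have $t_1\geq0$. So bidder 1 is active with $v_L>v_R$ and $t_1=0$ with probability at least $1/20$. The same holds with $v_R>v_L$. Call these the two \emph{groups}.

\emph{Step 4: the contradiction.} By Step~2, a type in either group never receives $L$ against a left type, or $R$ against a right type. Her utilities against the three kinds of rival are therefore at most those in \eqref{e:benchmark}, and must equal them. It follows that $b_{1L}=b_{1R}=0$, and that against an idle rival she receives the object she values more with probability one.

In the first format, the two groups submit the same bid. A bid-based rule gives them the same lottery, which is a contradiction.

In the second format, their bids can differ only on the pair, where they are nonpositive by \eqref{e:pair}. Given the bid of an idle rival, the allocations in $M(b,0)$ that give bidder 1 a single object are then the same for both groups. Let $o\in\{L,R\}$ be the object she receives in the first of them in the priority order. The law of $o$ does not depend on her message. The first group requires $o=L$ almost surely, and the second requires $o=R$ almost surely. This is again a contradiction. \hfill$\square$

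\subsection{Proof of Theorem~\ref{t:eps}}

For a profile $\sigma$ of joint laws of values and bids, define
\[
\mathcal R(\sigma)=\sum_{i=1}^n\E\big[U_i(V_i,\lambda_i)-\underline p_i(V_i,b_i,Z_i)\big].
\]
Each term is nonnegative. Since $U_i$ is continuous and $\underline p_i$ is bounded and lower semicontinuous, $\mathcal R$ is upper semicontinuous.

By Theorem~\ref{t:mixed} and Proposition~\ref{p:invariance}, there is a consensual profile $\sigma$. Let $\sigma^\delta$ be obtained by replacing each $b_i$ with $b_i^\delta=b_i+\delta(V_i-b_i)$. The score of each allocation increases by $\delta$ times the sum of the margins. For a fixed realization and all small $\delta>0$, the set $M(b^\delta,C)$ therefore consists of the allocations in $M(b,C)$ with the largest sum of margins. By (C2), each of them maximizes every margin over $M(b,C)$. Hence
\[
\underline p_i(V_i,b_i^\delta,Z_i^\delta)\longrightarrow\overline p_i(V_i,b_i,Z_i)\qquad\text{almost surely}.
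\]
By dominated convergence, (C1) and Proposition~\ref{p:value}, $\mathcal R(\sigma^\delta)\to0$.

Fix $\eta>0$, and choose $\delta$ with $\mathcal R(\sigma^\delta)<\eta^2$. By \cite[Theorem~3]{MW} and upper semicontinuity, there is a profile $\beta$ of bid functions with $\mathcal R(\beta)<\eta^2$. Let $\lambda_i$ now refer to $\beta$, and define the loss of type $v$ by
\[
U_i(v,\lambda_i)-\int\underline p_i(v,\beta_i(v),z)\,\lambda_i(dz)\geq0 .
\]
By Markov's inequality, the types whose loss exceeds $\eta$ have probability at most $\eta$.

The functions $v\mapsto\int\underline p_i(v,b_i,z)\,\lambda_i(dz)$, $b_i\in B_i$, are uniformly equicontinuous, and their supremum is $U_i(\cdot,\lambda_i)$. We can therefore split $B_i$ into finitely many Borel sets and choose, for each of them, one bid with loss at most $\eta$ throughout the set. Assign these bids to the types whose loss exceeded $\eta$, for all bidders at once.

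This changes each $\lambda_i$ by at most $n\eta$ in total variation. If $N$ bounds the range of every bidder's utility, the loss of every type is now at most $(1+2nN)\eta$. Under any rule and with any rankings, the loss bounds the gain from deviating. Taking $\eta=\varepsilon/(1+2nN)$ completes the proof. \hfill$\square$

\end{document}
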